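\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title[Embeddings removable from all planes]
{Embeddings removable from all planes and Chogoshvili's conjecture for cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{dimension, stable intersections, Chogoshvili's conjecture, light maps, Lelek maps, $Z_n$-sets}
\subjclass[2020]{Primary 54F45; Secondary 55M10, 57N35}

\begin{abstract}
Chogoshvili claimed in 1938 that every $k$-dimensional compactum in $\R^n$ has a stable intersection with some plane of codimension $k$. The claim is known to be false for certain specially constructed compacta and true for two-dimensional $ANR$'s. We show that it fails for every compactum of dimension $k\geq 3$, cells and spheres included. Each such compactum embeds in $\R^{2k+3}$ so that it can be removed from any given plane of codimension at least $(k+3)/2$ by an arbitrarily small perturbation. For a polyhedron the embedding can be chosen tame. One step of the proof resembles a construction from the theory of Lelek maps.
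\end{abstract}

\maketitle

\section{Introduction}

Throughout, compacta are metrizable, maps are continuous, and a plane is an affine subspace of $\R^n$. We write $\I=[0,1]$ and give $C(X,\R^n)$ the supremum norm $\|\cdot\|$. A map $f\in C(X,\R^n)$ is {\em removable} from a set $P\subset\R^n$ if it is a limit of maps whose images miss $P$. A compactum in $\R^n$ is removable from $P$ if its inclusion map is. Otherwise the two sets are said to intersect {\em stably}.

By a classical theorem of Alexandroff, a $k$-dimensional compactum $X\subset\R^n$ stably intersects some polyhedron of dimension $n-k$. Chogoshvili \cite{ch} claimed that the polyhedron can be taken to be a plane, and even one parallel to a coordinate plane. His proof has a gap, and the statement became known as Chogoshvili's conjecture. Sternfeld \cite{st} refuted the version for coordinate planes by means of hereditarily indecomposable continua; see also Ancel and Dobrowolski \cite{ad}. Dranishnikov \cite{dr} refuted the version for arbitrary planes with a two-dimensional compactum in $\R^4$. In the positive direction, Dobrowolski, Levin and Rubin \cite{dlr} proved the conjecture for two-dimensional $ANR$'s.

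These results leave open whether the conjecture holds for $ANR$'s of higher dimension, or at least for topological cells and spheres. We know of no earlier counterexample that is an $ANR$. The purpose of this paper is to show that, from dimension three on, no assumption on the topological type of $X$ can save the conjecture. Let $\RR_c(X,\R^n)$ denote the set of all maps $X\to\R^n$ which are removable from every plane of codimension $c$.

\begin{thm}\label{main}
Let $X$ be a compactum with $\dim X\leq k$, and let $(k+3)/2\leq c\leq k$ and $n\geq 2k+3$. Then $\RR_c(X,\R^n)$ is a non-empty closed subset of $C(X,\R^n)$. It contains a dense $G_\delta$-subset consisting of embeddings $f$ such that $f(X)$ is a $Z_{k+1}$-set in $\R^n$.
\end{thm}

Some comments on this statement are in order. A closed set is a {\em $Z_m$-set} in $\R^n$ if every map $\I^m\to\R^n$ is removable from it. The value $c=k$ is admissible exactly when $k\geq3$, and for large $k$ the codimension $c$ can be about half of the dimension of $X$. Density refers to $\RR_c(X,\R^n)$ and not to $C(X,\R^n)$, since a stable intersection persists under small perturbations.

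Taking $c=k$, and using a taming theorem for the second assertion (see Section 5), we obtain the following.

\begin{cor}\label{cells}
Every compactum of dimension $k\geq3$ is homeomorphic to a subset of $\R^{2k+3}$ which is removable from every plane of codimension $k$. The $k$-cell and the $k$-sphere have flat embeddings with this property.
\end{cor}

In view of \cite{dlr}, Chogoshvili's conjecture therefore holds for all $k$-dimensional compact $ANR$'s if and only if $k\leq2$.

Our main tool resembles a construction in the work of Banakh and Valov on light maps and Lelek maps. In \cite[Proposition 2.4]{bv}, following Kato and Matsuhashi \cite{km}, they change a map near a low-dimensional subpolyhedron $W$ by factoring it through $W\times\I$, using a retraction onto $W$ and a Urysohn function. The new map is then controlled by general position on $W\times\I$ alone. They use this to keep $W$ away from the continua contained in the fibers. Our construction serves the opposite purpose, to press $W$ against a prescribed plane, while general position on $W\times\I$ prevents new intersections with the other planes. The passage to the limit is similar to the scheme of \cite[Lemma 2.2 and Proposition 6.4]{bv}. The idea of improving fibers by changes along disjoint low-dimensional polyhedra, with the same restriction on dimensions, is familiar from the construction of monotone and $UV^j$-maps on manifolds \cite{w,f}. What has to be added here is a way to separate two closed sets by a margin that does not depend on how many planes are treated. Two disjoint cubical skeleta provide it.

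Section 2 collects the auxiliary facts. Section 3 contains the main construction, for a polyhedron and finitely many planes. Theorem \ref{main} is deduced in Section 4. Section 5 deals with tameness and with light projections.

\section{Preliminary results about removable maps}

In Sections 2--4 the integers $k,c,n$ are as in Theorem \ref{main}. Polyhedra are compact, and $N_\e(E)$ is the open $\e$-neighborhood of $E\subset\R^n$. Standard facts from dimension theory and $PL$ topology can be found in \cite{en} and \cite{rs}.

Let $\LL$ be the set of affine maps $L\colon\R^n\to\R^c$, $L(y)=Ty+b$, with $TT^*=\mathrm{id}$. The sets $P_L=L^{-1}(0)$ are precisely the planes of codimension $c$, and $|L(y)|=\dist(y,P_L)$. For $f\in C(X,\R^n)$ put
$$\rho_L(f)=\inf\{\|h-Lf\|:h\in C(X,\R^c\setminus\{0\})\},\qquad \rho(f)=\sup_{L\in\LL}\rho_L(f).$$
If $h$ has no zeros, then $f+T^*(h-Lf)$ misses $P_L$ and lies at distance $\|h-Lf\|$ from $f$. So $f$ is removable from $P_L$ if and only if $\rho_L(f)=0$. Clearly,
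\begin{equation}\label{lip}
|\rho_L(f)-\rho_{L'}(f')|\leq\|Lf-L'f'\|.
\end{equation}
Hence $\rho$ is a $1$-Lipschitz function vanishing on the constant maps, and $\RR_c(X,\R^n)=\rho^{-1}(0)$ is non-empty and closed.

\begin{lem}\label{gp}
Let $E$ be a polyhedron with $\dim E<c$, let $E_0\subset E$ be closed, and let $\mathcal P$ be a finite union of planes of codimension $c$. Every map $H\colon E\to\R^n$ with $H(E_0)\cap\mathcal P=\emptyset$ can be approximated by maps which miss $\mathcal P$ and agree with $H$ on $E_0$.
\end{lem}

\begin{proof}
Choose a closed neighborhood $E_1$ of $E_0$ and $d>0$ with $\dist(H(x),\mathcal P)>d$ on $E_1$. Approximate $H$ within $d$ by a $PL$ map $\widehat H$. For each $L\in\LL$ the set $L\widehat H(E)$ has measure zero in $\R^c$, so after a small translation $\widehat H$ misses $\mathcal P$. Take $\mu\colon E\to\I$ equal to $0$ on $E_0$ and to $1$ outside $E_1$. Then $(1-\mu)H+\mu\widehat H$ is the required map.
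\end{proof}

The next lemma uses a standard cut-off trick. It shows that a possibly large homotopy yields a small perturbation, provided the zeros of the homotopy lie over a set where the map is small.

\begin{lem}\label{loc}
Let $W$ be a closed subset of a compactum $K$, and let $u\colon K\to\R^c$ satisfy $|u|<\e$ on $W$. Suppose there is a homotopy $G\colon K\times\I\to\R^c$ from $u$ to a map without zeros such that $G^{-1}(0)\subset W\times\I$. Then some map $h\colon K\to\R^c\setminus\{0\}$ satisfies $\|h-u\|\leq2\e$.
\end{lem}

\begin{proof}
Let $U=\{x:|u(x)|<\e\}$ and choose $\tau\colon K\to\I$ equal to $1$ on $W$ and to $0$ outside $U$. The map $h_0(x)=G(x,\tau(x))$ has no zeros and equals $u$ outside $U$. Put $h=h_0$ outside $U$ and $h=\min\{1,\e/|h_0|\}\,h_0$ on $\overline U$. The two formulas agree on the boundary of $U$, where $|h_0|=\e$.
\end{proof}

For $\delta>0$ consider the subdivision of $\R^n$ into cubes with vertex set $\delta\mathbb Z^n$. Let $S_\delta$ be its $(k+1)$-skeleton and let $S'_\delta=S_\delta+(\delta/2,\dots,\delta/2)$. A point of $S_\delta$ has at least $n-k-1$ coordinates in $\delta\mathbb Z$, and a point of $S'_\delta$ has at least $n-k-1$ coordinates in $\delta\mathbb Z+\delta/2$. Since $2(n-k-1)>n$, we get
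\begin{equation}\label{gap}
\dist(S_\delta,S'_\delta)\geq\delta/2.
\end{equation}
A {\em box} is a product of $n$ non-degenerate segments with endpoints in $\delta\mathbb Z$. The next two lemmas are stated for $S_\delta$. By translation they also apply to $S'_\delta$.

\begin{lem}\label{conn}
Let $Q$ be a box and $P$ a plane of codimension $c$ meeting $Q$. Then $Q\cap S_\delta$ is $k$-connected and $P\cap Q\cap S_\delta$ is non-empty and $(k-c)$-connected.
\end{lem}

\begin{proof}
The set $Q\cap S_\delta$ is the $(k+1)$-skeleton of a contractible complex, which gives the first assertion.

The non-empty sets $P\cap F$, where $F\subset Q$ is a closed cell of the cubical subdivision, form a complex of convex polytopes. Its union is the convex set $P\cap Q$. Let $D$ be one of these polytopes and $F$ the smallest cubical cell containing $D$. Then $D=P\cap F$ and $P$ meets the relative interior of $F$, so $\dim D\geq\dim F-c$. Hence $D\subset S_\delta$ whenever $\dim D\leq k+1-c$. Thus $P\cap Q\cap S_\delta$ is a subcomplex containing the $(k+1-c)$-skeleton of a contractible complex.
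\end{proof}

\begin{lem}\label{carrier}
Let $W$ be a polyhedron.
\begin{enumerate}
\item If $\dim W\leq k+1$, then every map $f\colon W\to\R^n$ is within $4\sqrt n\,\delta$ of a $PL$ map into $S_\delta$.
\item Let $\dim W\leq k+1-c$, let $P$ be a plane of codimension $c$, and let $g\colon W\to S_\delta$ be a $PL$ map with $\dist(g(w),P)\leq a$ for all $w$. Then there is a homotopy $H\colon W\times\I\to S_\delta$ from $g$ to a map into $P$ which is stationary on $g^{-1}(P)$ and satisfies $|H(w,s)-g(w)|\leq\sqrt n\,(2a+3\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a compact set $E\subset\R^n$ let $Q(E)$ be the smallest box whose interior contains $E$. It increases with $E$, and its diameter is at most $\sqrt n\,(\diam E+2\delta)$.

(1) Triangulate $W$ so that $\diam f(\sigma)\leq\delta$ for all simplexes $\sigma$. By Lemma \ref{conn} and induction over the skeleta, there is a map sending each $\sigma$ into $Q(f(\sigma))\cap S_\delta$. It is within $3\sqrt n\,\delta$ of $f$. A close simplicial approximation makes it $PL$.

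(2) Triangulate $W$ so that $Z=g^{-1}(P)$ is a subcomplex and $\diam g(\sigma)\leq\delta$ for all $\sigma$. Let $Q_\sigma=Q(E_\sigma)$, where $E_\sigma$ is the closed $a$-neighborhood of $g(\sigma)$. Each $Q_\sigma$ meets $P$ and has diameter at most $\sqrt n\,(2a+3\delta)$. By Lemma \ref{conn}, $g|Z$ extends, skeleton by skeleton, to a map $y$ on $W$ with $y(\sigma)\subset P\cap Q_\sigma\cap S_\delta$. Put $H(\cdot,0)=g$, $H(\cdot,1)=y$, and $H(z,s)=g(z)$ for $z\in Z$. The cells $\sigma\times\I$ have dimension at most $k+1$. So, again by Lemma \ref{conn}, $H$ extends over them with $H(\sigma\times\I)\subset Q_\sigma\cap S_\delta$.
\end{proof}

\section{Removable maps of polyhedra}

This section is devoted to one proposition. The essential point is that the bound in (1) depends neither on $\eta$ nor on the number of planes.

\begin{pro}\label{poly}
Let $K$ be a polyhedron with $\dim K\leq k$ and let $A,B\subset K$ be disjoint closed sets. Suppose $f\in C(K,\R^n)$ and $L_1,\dots,L_m\in\LL$ satisfy $\rho_{L_i}(f)<\delta$ for all $i$. Then for every $\eta>0$ there is $F\in C(K,\R^n)$ such that:
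\begin{enumerate}
\item $\|F-f\|<27n\delta$;
\item $F(A)\subset N_\eta(S_\delta)$ and $F(B)\subset N_\eta(S'_\delta)$;
\item $\rho_{L_i}(F)<\eta$ for all $i$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix a positive $\e<\min\{\delta,\eta/7\}$. Choose disjoint subpolyhedra $A^+,B^+\subset K$ which are neighborhoods of $A$ and $B$. Lemma \ref{carrier}(1) gives $PL$ maps $A^+\to S_\delta$ and $B^+\to S'_\delta$ within $4\sqrt n\,\delta$ of $f$. By the Tietze theorem and relative $PL$ approximation, they extend to a $PL$ map $g\colon K\to\R^n$ with $\|g-f\|<5\sqrt n\,\delta$.

Put $a=6\sqrt n\,\delta$. By \eqref{lip}, $\rho_{L_i}(g)<a$, so there are $PL$ maps $h_i\colon K\to\R^c\setminus\{0\}$ with $\|h_i-L_ig\|<a$. Approximating the linear homotopies, we obtain $PL$ homotopies $G_i\colon K\times\I\to\R^c$ from $L_ig$ to $h_i$ such that
\begin{equation}\label{track}
|G_i(x,t)-L_ig(x)|<a\quad\text{for all }(x,t)\in K\times\I.
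\end{equation}

\smallskip
{\em Claim $1$. For almost all $(v_1,\dots,v_m)\in(\R^c)^m$ the sets
$$W_i=\{x\in K: G_i(x,t)=v_i\text{ for some }t\in\I\}$$
are pairwise disjoint subpolyhedra of dimension at most $k+1-c$.}

Triangulate $K\times\I$ so that $G_i$ is affine on each simplex. Almost every $v_i$ avoids the images of the simplexes on which $G_i$ has rank less than $c$. For such $v_i$ the polyhedron $G_i^{-1}(v_i)$ has dimension at most $k+1-c$, and so does its projection $W_i$. For $i\neq j$ consider the $PL$ map
$$K\times\I\times\I\to\R^c\times\R^c,\qquad (x,t,t')\mapsto(G_i(x,t),G_j(x,t')).$$
Its image has measure zero because $k+2<2c$. If $(v_i,v_j)$ is not in this image, then $W_i\cap W_j=\emptyset$. This proves Claim 1.

\smallskip
Choose such vectors with $|v_i|<\e$ and $v_i\notin h_i(K)$. Replace $L_i$, $h_i$, $G_i$ by $L_i-v_i$, $h_i-v_i$, $G_i-v_i$, keeping the notation. This preserves \eqref{track} and changes each function $\rho_{L_i}$ by less than $\e$. Now $h_i$ has no zeros and $G_i^{-1}(0)\subset W_i\times\I$. Put
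$$P_i=P_{L_i},\qquad \mathcal P=P_1\cup\dots\cup P_m,\qquad Z_i=g^{-1}(P_i)\subset W_i.$$
By \eqref{track}, $\dist(g(w),P_i)<a$ for $w\in W_i$. Since the sets $W_j$ are disjoint,
\begin{equation}\label{miss}
g(W_i\setminus Z_i)\cap\mathcal P=\emptyset.
\end{equation}

\smallskip
{\em Claim $2$. For each $i$ there are a polyhedral neighborhood $Y_i$ of $Z_i$ in $W_i$ and a map $H_i\colon W_i\times\I\to\R^n$ with the following properties:}
\begin{itemize}
\item[(a)] $H_i(w,s)=g(w)$ {\em if $s=0$ or $w\in Y_i$};
\item[(b)] $H_i(W_i^\circ\times\I)\cap\mathcal P=\emptyset$, {\em where} $W_i^\circ=\overline{W_i\setminus Y_i}$;
\item[(c)] $\dist(H_i(w,1),P_i)<3\e$ {\em for all} $w\in W_i$;
\item[(d)] $|H_i(w,s)-g(w)|<22n\delta$ {\em for all} $(w,s)$;
\item[(e)] $H_i(w,s)\in N_\e(S_\delta)$ {\em if $w\in A^+$, and} $H_i(w,s)\in N_\e(S'_\delta)$ {\em if} $w\in B^+$.
\end{itemize}

We omit the index $i$. Apply Lemma \ref{carrier}(2) to $g|W\cap A^+$ and $S_\delta$, and also to $g|W\cap B^+$ and $S'_\delta$. Together with the stationary homotopy on $Z$, the resulting homotopies define a map $H$ on $D\times\I$, where $D=Z\cup(W\cap(A^+\cup B^+))$. It satisfies $H(D\times\{1\})\subset P$ and
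$$|H(w,s)-g(w)|\leq\sqrt n\,(2a+3\delta)\leq15n\delta.$$

Let $p\colon\R^n\to P$ be the orthogonal projection. The map $w\mapsto H(w,1)-pg(w)$ sends $D$ into the closed ball of radius $15n\delta$ about $0$ in the linear subspace parallel to $P$. Extend it over $W$ with values in that ball. This extends $H(\cdot,1)$ to a map $W\to P$ within $15n\delta+a\leq21n\delta$ of $g$. Put $H(\cdot,0)=g$ on $W$. Applying the Tietze theorem to $H(w,s)-g(w)$, we extend $H$ over $W\times\I$ so that $|H(w,s)-g(w)|\leq21n\delta$.

Since $H$ is stationary on $Z$ and $g(Z)\subset P$, there is an open neighborhood $U$ of $Z$ in $W$ such that $|H(w,s)-g(w)|<\e$ and $\dist(g(w),P)<\e$ for $w\in U$, $s\in\I$. Choose a polyhedral neighborhood $Y\subset U$ of $Z$ in $W$ and a function $\lambda\colon W\to\I$ equal to $0$ on $Y$ and to $1$ outside $U$. Replace $H(w,s)$ by $H(w,\lambda(w)s)$. Then (a) holds, (c) holds with $2\e$, and (d) holds with the bound $21n\delta$. Moreover, $H(w,s)$ lies in $S_\delta$ for $w\in A^+$ and in $S'_\delta$ for $w\in B^+$.

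Finally, $\dim(W^\circ\times\I)\leq k+2-c<c$. The polyhedron $W^\circ$ is disjoint from $Z$. So, by (a) and \eqref{miss}, $H$ misses $\mathcal P$ on
$$E_0=(W^\circ\times\{0\})\cup((W^\circ\cap Y)\times\I).$$
By Lemma \ref{gp} we can change $H$ on $W^\circ\times\I$ by less than $\e$, keeping it fixed on $E_0$, so that (b) holds. This proves Claim 2.

\smallskip
We now insert the maps $H_i$ into $g$. By (b) and compactness, there is a positive $\kappa<\e$ such that all points of the sets $H_i(W_i^\circ\times\I)$ are at distance greater than $\kappa$ from $\mathcal P$. Choose pairwise disjoint open sets $T_i\supset W_i$ in $K$ and retractions $r_i\colon T_i\to W_i$. Shrinking $T_i$, we may assume that
$$|g(x)-g(r_i(x))|<\kappa\ \text{ on }T_i,\qquad r_i(A\cap T_i)\subset A^+,\qquad r_i(B\cap T_i)\subset B^+.$$
Let $\varphi_i\colon K\to\I$ be equal to $1$ on $W_i$ and have support in $T_i$. For $s\in\I$ define
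$$F_s(x)=\begin{cases}
H_i\big(r_i(x),s\varphi_i(x)\big)+g(x)-g(r_i(x))&\text{if }x\in T_i,\\
g(x)&\text{if }x\notin T_1\cup\dots\cup T_m.
\end{cases}$$
By (a), this is a homotopy with $F_0=g$. Put $F=F_1$.

\smallskip
{\em Claim $3$. $F_s^{-1}(P_i)\subset W_i$ for all $s$ and $i$.}

Suppose $x$ lies in no $T_j$, or $x\in T_j$ and $r_j(x)\in Y_j$. Then $F_s(x)=g(x)$, and this point belongs to $P_i$ only if $x\in Z_i$. In the remaining case $x\in T_j$ and $r_j(x)\in W_j^\circ$. Then $F_s(x)$ is within $\kappa$ of $H_j(W_j^\circ\times\I)$, so $F_s(x)\notin\mathcal P$. This proves Claim 3.

\smallskip
It remains to verify the three conclusions. By (d), $\|F-g\|<22n\delta$, which gives (1). If $x\in A$ lies in no $T_j$, then $F(x)=g(x)\in S_\delta$. If $x\in A\cap T_j$, then $r_j(x)\in A^+$, and (e) gives $F(x)\in N_{2\e}(S_\delta)$. The same argument applies to $B$, so (2) holds.

To prove (3), note that $F=H_i(\cdot,1)$ on $W_i$. Thus $|L_iF|<3\e$ on $W_i$ by (c). The homotopy $L_iF_{1-s}$ followed by $G_i$ joins $L_iF$ to the map $h_i$, which has no zeros. By Claim 3, all zeros of this homotopy lie over $W_i$. Lemma \ref{loc} yields $\rho_{L_i}(F)\leq6\e$. For the original maps $L_i$ we therefore have $\rho_{L_i}(F)<7\e<\eta$.
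\end{proof}

\section{Removable embeddings}

Everywhere in this section $X$ is a compactum with $\dim X\leq k$, and $\RR=\RR_c(X,\R^n)$. We first extend Proposition \ref{poly} to $X$ and to all planes at once.

\begin{pro}\label{step}
Let $A,B\subset X$ be disjoint closed sets and let $f\in C(X,\R^n)$ satisfy $\rho(f)<\delta$. Then for every $\eta>0$ there is $F\in C(X,\R^n)$ with
$$\|F-f\|<28n\delta,\quad \rho(F)<\eta,\quad F(A)\subset N_\eta(S_\delta),\quad F(B)\subset N_\eta(S'_\delta).$$
\end{pro}

\begin{proof}
Let $D$ be a closed ball containing $N_{28n\delta}(f(X))$. The set $\LL_D=\{L\in\LL:P_L\cap D\neq\emptyset\}$ is compact. So there are $L_1,\dots,L_m\in\LL$ such that each $L\in\LL_D$ differs on $D$ from some $L_i$ by less than $\eta/3$. Choose maps $h_i\colon X\to\R^c\setminus\{0\}$ with $\|h_i-L_if\|<\delta$, and a positive $\theta<\delta$ such that $|h_i|>\theta$ for all $i$.

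Take a finite cover $\mathcal U$ of $X$ by non-empty open sets, of order at most $k+1$, with two properties. First, no member meets both $A$ and $B$. Second, $f$ and all $h_i$ vary by less than $\theta$ on the union of any two intersecting members. Let $K$ be the nerve of $\mathcal U$ and $\pi\colon X\to K$ a canonical map. Then $\dim K\leq k$ and $\pi(A)\cap\pi(B)=\emptyset$.

Pick points $x_U\in U$, $U\in\mathcal U$. Let $\bar f$ and $\bar h_i$ be the maps on $K$ which are affine on simplexes and take the values $f(x_U)$ and $h_i(x_U)$ at the vertex $U$. Then $\|\bar f\pi-f\|<\theta$ and $\|\bar h_i-L_i\bar f\|<\delta$. On a simplex with vertex $U$ the map $\bar h_i$ stays within $\theta$ of $h_i(x_U)$, so it has no zeros. Hence $\rho_{L_i}(\bar f)<\delta$.

Apply Proposition \ref{poly} to $\bar f$, $\pi(A)$, $\pi(B)$ and $\eta/3$. Let $\bar F$ be the resulting map and put $F=\bar F\pi$. Then $\|F-f\|<28n\delta$, so $F(X)\subset D$, and the inclusions for $F(A)$ and $F(B)$ hold. Also $\rho_{L_i}(F)\leq\rho_{L_i}(\bar F)<\eta/3$. By \eqref{lip}, $\rho_L(F)<2\eta/3$ for $L\in\LL_D$. For all other $L$ the map $F$ misses $P_L$. Therefore $\rho(F)<\eta$.
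\end{proof}

\begin{lem}\label{limit}
If $f\in C(X,\R^n)$ and $\rho(f)<\delta$, then there is $f'\in\RR$ with $\|f'-f\|<56n\delta$.
\end{lem}

\begin{proof}
Put $f_0=f$. Repeated use of Proposition \ref{step} with $A=B=\emptyset$ gives maps $f_j$ such that $\rho(f_j)<2^{-j}\delta$ and $\|f_{j+1}-f_j\|<28n\cdot2^{-j}\delta$. Their limit $f'$ satisfies $\rho(f')=0$ because $\rho$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section 2 that $\RR$ is non-empty and closed, so it is a complete metric space.

\smallskip
{\em Claim. Let $f\in\RR$, $\delta>0$, and let $A,B\subset X$ be disjoint closed sets. Then there is $f'\in\RR$ with $\|f'-f\|<29n\delta$, $f'(A)\subset N_{\delta/8}(S_\delta)$ and $f'(B)\subset N_{\delta/8}(S'_\delta)$.}

Choose $\eta>0$ with $(56n+1)\eta\leq\delta/8$ and let $F$ be given by Proposition \ref{step}. Since $\rho(F)<\eta$, Lemma \ref{limit} provides $f'\in\RR$ with $\|f'-F\|<56n\eta$. This map has the required properties.

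\smallskip
For disjoint closed sets $A,B\subset X$ and for $j\geq1$, consider the open subsets of $\RR$
\begin{align*}
\mathcal G(A,B)&=\{f\in\RR:f(A)\cap f(B)=\emptyset\},\\
\mathcal G_j&=\{f\in\RR:f(X)\cap S'_\delta=\emptyset\text{ for some }\delta<1/j\}.
\end{align*}
By the Claim and \eqref{gap}, each $\mathcal G(A,B)$ is dense in $\RR$. The same facts, applied to the pair $(X,\emptyset)$, show that each $\mathcal G_j$ is dense.

Fix a countable base of $X$ and let $(A,B)$ run over the disjoint pairs of closures of its members. By the Baire theorem, the intersection $\mathcal H$ of these sets $\mathcal G(A,B)$ and of all $\mathcal G_j$ is a dense $G_\delta$-subset of $\RR$. Every $f\in\mathcal H$ is injective, hence an embedding. Moreover, $f(X)$ misses $S'_\delta$ for arbitrarily small $\delta$. By Lemma \ref{carrier}(1), any map $\I^{k+1}\to\R^n$ is within $4\sqrt n\,\delta$ of a map into $S'_\delta$. So $f(X)$ is a $Z_{k+1}$-set.
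\end{proof}

\section{Tame embeddings and light projections}

A plane of codimension greater than $c$ lies in a plane of codimension $c$. So Theorem \ref{main} with $c=\lceil(k+3)/2\rceil$ shows that every compactum of dimension $k\geq3$ has an embedding in $\R^{2k+3}$ which is removable from all planes of codimension at least $(k+3)/2$. This gives the first assertion of Corollary \ref{cells}. The second one is a special case of the next result.

\begin{cor}
Let $K\subset\R^n$ be a polyhedron of dimension $k\geq3$, where $n\geq2k+3$. Then there is a homeomorphism $h$ of $\R^n$ such that $h(K)$ is removable from every plane of codimension at least $(k+3)/2$.
\end{cor}

\begin{proof}
Let $f\colon K\to\R^n$ be an embedding given by Theorem \ref{main} with $c=\lceil(k+3)/2\rceil$. Since $f(K)$ is a $Z_2$-set, for every open ball $U$ each loop in $U\setminus f(K)$ contracts in $U\setminus f(K)$. In other words, $f$ is a $1$-$LCC$ embedding. By the theorem of Bryant and Seebeck \cite{bs}, a $1$-$LCC$ embedding of a $k$-dimensional polyhedron in $\R^n$, where $n\geq5$ and $k\leq n-3$, is carried to a $PL$ embedding by a homeomorphism of $\R^n$. Any two $PL$ embeddings of $K$ in $\R^n$ are ambient isotopic because $n\geq2k+2$; see \cite{dv}. So $f$ extends to a homeomorphism of $\R^n$.
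\end{proof}

Recall that a map of a compactum is {\em light} if its fibers are at most zero-dimensional. For a $k$-dimensional compactum $X$ the light maps are dense in $C(X,\R^k)$. For the embeddings constructed above, however, no linear projection is light.

\begin{pro}
Let $X\subset\R^n$ be a $k$-dimensional compactum which is removable from every plane of codimension $k$. Then the restriction to $X$ of an orthogonal projection $\R^n\to\R^k$ is never light.
\end{pro}

\begin{proof}
Suppose such a restriction $u$ is light, and let $\e>0$. By compactness, there is $\gamma>0$ such that every continuum $C\subset X$ with $\diam u(C)<\gamma$ has diameter less than $\e$. Subdivide $\R^k$ into congruent cubes of diameter less than $\gamma/3$.

If $v$ is the center of a cube, then $u$ is a limit of maps missing $v$. Cutting off as in Lemma \ref{gp}, we can make $u$ miss $v$ by a small change supported in the preimage of a small ball about $v$. Do this for the finitely many cubes meeting $u(X)$, and then project radially from their centers. We obtain a map $u'$ of $X$ into the $(k-1)$-skeleton with $\|u'-u\|<\gamma/3$.

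The components of the fibers of $u'$ have diameter less than $\e$. So the monotone part of $u'$ is an $\e$-map onto a compactum which admits a light map into a $(k-1)$-dimensional polyhedron. By the Hurewicz theorem, this compactum has dimension at most $k-1$. As $\e$ is arbitrary, $\dim X\leq k-1$, a contradiction.
\end{proof}

The inequality $2c\geq k+3$ entered the proof of Proposition \ref{poly} twice: it made the polyhedra $W_i$ disjoint, and it allowed the maps $H_i$ to avoid the planes. For $c=2$ the corresponding bound $k\leq1$ cannot be relaxed, by \cite{dlr}. We do not know whether the bound is sharp for larger $c$, and we do not claim that the ambient dimension $2k+3$ is optimal.

\begin{question}
Let $c\geq3$. Does every topological cell of dimension $2c-2$ in a Euclidean space stably intersect some plane of codimension $c$?
\end{question}

\end{document}
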